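\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gp}{\varphi}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Brownian scaling of semiflexible heteropolymers]{A short proof of the Brownian scaling of semiflexible heteropolymers}
\author{Claude}
\date{Autonomous unpublished manuscript}


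\begin{abstract}
Caravenna, Giacomin and Gubinelli proved a {\sl quenched} invariance principle for polymer chains built from independent thermal rotations and an ergodic sequence of frozen rotations. We give a short proof of their theorem, under the same assumptions. A Taylor expansion over a single step of the chain shows that, for every frozen sequence, the Laplace transform of the increments is close to an isotropic Gaussian one. This estimate gives both tightness and the finite-dimensional limits, with no tensor calculus and no martingale limit theorem. It also leads to optimal bounds on the diffusion constant.

\bigskip

\noindent
{\sc R\'esum\'e.}
Nous donnons une preuve courte du principe d'invariance de Caravenna, Giacomin et Gubinelli pour les h\'et\'eropolym\`eres semi-flexibles. La tension et la convergence des marginales d\'ecoulent d'une m\^eme estimation de la transform\'ee de Laplace, uniforme par rapport au d\'esordre.
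\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogeneous chains}

A polymer that resists bending can be described by attaching an orthonormal frame to each monomer and letting consecutive frames differ by a random rotation. If these rotations are independent and identically distributed, the chain is the translation part of a random walk on the group of rigid motions of $\R^d$. The central limit theorem for such walks goes back to Tutubalin \cite{Tut} in low dimension, and to Gorostiza \cite{Gor1} and Roynette \cite{Roy} in general. See \cite{Gor2} for an invariance principle, and \cite{Var} for local limit theorems and further references.

\subsection{Heterogeneous chains}

In a molecule such as DNA the preferred bend changes from one monomer to the next. Caravenna, Giacomin and Gubinelli \cite{CGG} account for this with a second, frozen, sequence of rotations. Let $d\ge2$, let $e^1,\ldots,e^d$ be the canonical basis of $\R^d$, and take an initial frame $R\in SO(d)$ and two sequences in $SO(d)$: the {\sl thermal noise} $\{r_n\}_{n\ge1}$ and the {\sl disorder} $\go=\{\go_n\}_{n\ge1}$. The frames $\gp_n$ and the positions $X_n$ are
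\begin{equation}\label{eq:X}
g_n:=\go_n r_n\,,\qquad \gp_n:=R\,g_1\cdots g_n\,,\qquad X_n:=\sum_{j=0}^n\gp_j\,e^d\,,
\end{equation}
with $\gp_0:=R$, so that $X_0=Re^d$ is the initial direction $v_0$. We write $\bP,\bE$ for probability and expectation over the noise, with $\go$ fixed, and $\bbP,\bbE$ for those over the disorder. We set $\cF_n:=\gs(r_1,\ldots,r_n)$, with $\cF_0$ trivial.

\subsection{The Brownian limit}

For $N\in\N$, let $B_N:[0,\infty)\to\R^d$ be the polygonal path that takes the value $X_n/\sqrt N$ at time $n/N$, for $n=0,1,\ldots$ The two assumptions below are those of \cite{CGG}.

\begin{assumption}\label{ass:noise}
The $r_n$ are independent with a common law $Q$. If $V,V'$ are linear subspaces of $\R^d$ and $gV=V'$ for $Q$--almost every $g$, then $V=\{0\}$ or $V=\R^d$.
\end{assumption}

\begin{assumption}\label{ass:disorder}
The law $\bbP$ of $\go$ is invariant and ergodic under the shift of $SO(d)^\N$.
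\end{assumption}

Our purpose is to give a simple proof of the main result of that paper.

\begin{theorem}[Caravenna, Giacomin and Gubinelli \cite{CGG}]\label{th:main}
Under Assumptions~\ref{ass:noise} and~\ref{ass:disorder}, the series in
\begin{equation}\label{eq:sigma}
\gs^2:=\frac1d+\frac2d\sum_{k=1}^\infty\bbE\,\bE\,\langle e^d,\go_1r_1\cdots\go_kr_k\,e^d\rangle
\end{equation}
converges and $\gs^2>0$. For $\bbP$--almost every $\go$ the following holds: for all $R\in SO(d)$, the law of $B_N$ under $\bP$ converges weakly as $N\to\infty$ to that of $\gs B$, where $B$ is a standard Brownian motion in $\R^d$. The convergence takes place in $C([0,\infty);\R^d)$, with the topology of locally uniform convergence.
\end{theorem}

We obtain the positivity of $\gs^2$ in a quantitative form: the operator norm $\kappa$ of the matrix $\bE\,r_1$ is smaller than one, and
\begin{equation}\label{eq:bounds}
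\frac{1-\kappa}{1+\kappa}\;\le\;d\,\gs^2\;\le\;\frac{1+\kappa}{1-\kappa}\,.
\end{equation}
Both bounds are attained, since $d\gs^2=(1+c)/(1-c)$ when $\bE\,r_1=cI$ and $\go_n\equiv I$.

\subsection{On the Laplace transform of the increments}

We deduce Theorem~\ref{th:main} from the following estimate, in which $\go$ is arbitrary.

\begin{proposition}\label{th:laplace}
Under Assumption~\ref{ass:noise} there are a constant $C$ and a measurable function $a:SO(d)^\N\to[0,C]$, both depending only on $Q$, with the following property. Set $a_k:=a(\go_k,\go_{k+1},\ldots)$. For all $\go$ and $R$, all $0\le m\le n$ and all $\xi\in\R^d$ with $|\xi|\le1$, we have $\bP$--almost surely
\begin{equation}\label{eq:laplace}
\bigg|\log\bE\big[\exp\langle\xi,X_n-X_m\rangle\,\big|\,\cF_m\big]-\frac{|\xi|^2}2\sum_{k=m+1}^na_k\bigg|\;\le\;C\big(|\xi|+(n-m)|\xi|^3\big)\,.
\end{equation}
\end{proposition}

The idea is the following. Seen from the moving frame, $\xi$ becomes the random vector $\gp_n^*\xi$, where $^*$ denotes transposition. Its direction changes with $n$, but its length does not. Up to second order in $\xi$, only two terms in the log-Laplace transform of a step depend on that direction: the mean and the traceless part of the covariance. We cancel both by adding a bounded telescoping term to the exponent. What is left is a deterministic multiple of $|\xi|^2$, and the steps then multiply as though they were independent.

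\begin{rem}\label{rem:compare}
The only earlier proof of Theorem~\ref{th:main} that we know of is the original one \cite[Section~2]{CGG}. It computes the limiting covariance of $X_n/\sqrt n$ by tensor calculus, approximates $X_n$ by a martingale, proves that the bracket of this martingale concentrates by means of fourth-order tensors, and applies the martingale invariance principle. Here the one-step expansion of Lemma~\ref{lem:step} takes over the work of these four stages, and there is no random bracket to control. The mixing estimates of \cite[Section~3]{CGG} are a separate result, which we do not discuss.
\end{rem}

\begin{rem}\label{rem:credit}
Several ingredients are borrowed. Lemma~\ref{lem:gap} and its eigenspace argument come from \cite[\S2.5]{CGG}; we include the proof. The vector $u_n$ below is the corrector of Gordin's method \cite{Gordin}, and the vectors $\gp_{n-1}z_n$ are the martingale increments of \cite[\S2.4]{CGG}. Removing unwanted terms order by order is the perturbed test function method \cite{PSV}, which is used in exponential form in \cite{FK}. For homogeneous chains, the expansion of the Fourier transform on spheres $|\xi|=\mathrm{const}$ is due to Tutubalin \cite{Tut}, see also \cite{Var}. What we add is the explicit quadratic corrector $D_n$ for an arbitrary sequence $\go$, and the resulting route through \eqref{eq:laplace}.
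\end{rem}

\section{The invariance principle}

Assumption~\ref{ass:noise} is in force throughout. In \S\ref{sec:gap} and \S\ref{sec:step} the sequence $\go$ is fixed and arbitrary, and $O(x)$ stands for a quantity, possibly random, whose norm is at most $x$ times a constant that depends only on $Q$.

\subsection{Two averaging operators}\label{sec:gap}

Let $H$ be the Euclidean space of symmetric $d\times d$ matrices with zero trace, with norm $|D|:=(\operatorname{Tr}D^2)^{1/2}$. For $g\in SO(d)$ the map $D\mapsto gDg^*$ is an isometry of $H$. Define linear operators $T_n$ on $\R^d$ and $S_n$ on $H$ by
\begin{equation}
T_nx:=\bE[g_nx]\,,\qquad S_nD:=\bE[g_nDg_n^*]\,.
\end{equation}

\begin{lemma}\label{lem:gap}
The operator norms of $T_n$ and $S_n$ are bounded by a constant $\rho<1$ that depends only on $Q$.
\end{lemma}

\begin{proof}
Since $\go_n$ acts isometrically, we may replace $g_n$ by $r_1$. A random vector $U$ of norm one satisfies $|\bE U|^2=1-\bE|U-\bE U|^2$, which is smaller than one unless $U$ is almost surely constant. By compactness of the unit spheres, it is thus enough to show that $r_1x$ and $r_1Dr_1^*$ are not almost surely constant when $|x|=|D|=1$.

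If $r_1x=x'$ almost surely, then $r_1$ maps the line $\R x$ onto $\R x'$. If $r_1Dr_1^*=D'$ almost surely and $\gl$ is an eigenvalue of $D$, then $r_1$ maps $\ker(D-\gl I)$ onto $\ker(D'-\gl I)$. This eigenspace is not $\R^d$, because $D$ is non-zero and traceless. Both cases contradict Assumption~\ref{ass:noise}.
\end{proof}

\subsection{A one-step estimate}\label{sec:step}

We first remove the mean. For $n\ge0$ set
\begin{equation}\label{eq:u}
u_n:=\sum_{k=1}^\infty T_{n+1}\cdots T_{n+k}\,e^d\,,\qquad\text{so that}\qquad u_{n-1}=T_n(e^d+u_n)\quad(n\ge1)\,.
\end{equation}
The random vector $z_n:=g_n(e^d+u_n)-u_{n-1}$ is then centered. We split its covariance matrix into a scalar and a traceless part:
\begin{equation}\label{eq:a}
\bE[z_nz_n^*]=a_nI+A_n\,,\qquad a_n:=\frac1d\,\bE|z_n|^2\,,\qquad A_n\in H\,.
\end{equation}
The traceless part is removed in the same way, by means of
\begin{equation}\label{eq:D}
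D_n:=A_{n+1}+\sum_{k=1}^\infty S_{n+1}\cdots S_{n+k}\,A_{n+k+1}\,,\qquad\text{so that}\qquad D_{n-1}=A_n+S_nD_n\,.
\end{equation}
By Lemma~\ref{lem:gap} the series in \eqref{eq:u} converges geometrically and $u_n=O(1)$. Hence $z_n$, $a_n$ and $A_n$ are $O(1)$, and the lemma then gives $D_n=O(1)$. Note that $u_n,a_n,A_n,D_n$ depend neither on the noise variables nor on $R$, and that $a_n=a(\go_n,\go_{n+1},\ldots)$ for a fixed bounded measurable function $a\ge0$.

For $\xi\in\R^d$ we now define
\begin{equation}\label{eq:hW}
\begin{aligned}
h_n(\xi)&:=\langle\xi,u_n\rangle+\tfrac12\langle\xi,D_n\xi\rangle\,,\\
W_n(\xi)&:=\langle\xi,g_ne^d\rangle+h_n(g_n^*\xi)-h_{n-1}(\xi)\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:step}
For $n\ge1$ and $|\xi|\le1$ we have
\begin{equation}
\log\bE\big[\exp W_n(\xi)\big]=\tfrac12a_n|\xi|^2+O(|\xi|^3)\,.
\end{equation}
\end{lemma}

\begin{proof}
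Collecting the linear and the quadratic terms in \eqref{eq:hW}, we have
\[
W:=W_n(\xi)=\langle\xi,z_n\rangle+\tfrac12\big\langle\xi,(g_nD_ng_n^*-D_{n-1})\xi\big\rangle\,.
\]
The first term is centered and $O(|\xi|)$, and the second is $O(|\xi|^2)$. Therefore \eqref{eq:D} and \eqref{eq:a} give
\[
\bE W=-\tfrac12\langle\xi,A_n\xi\rangle\,,\qquad\var W=a_n|\xi|^2+\langle\xi,A_n\xi\rangle+O(|\xi|^3)\,.
\]
The third derivative of $t\mapsto\log\bE[\exp(tW)]$ is the third central moment of $W$ under a tilted probability, so its absolute value is at most $(2\|W\|_\infty)^3=O(|\xi|^3)$. By Taylor's formula,
\[
\log\bE[\exp W]=\bE W+\tfrac12\var W+O(|\xi|^3)\,,
\]
and the two terms that contain $A_n$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:laplace}]
Set $\xi_k:=\gp_k^*\xi$. Then $|\xi_k|=|\xi|$, $\xi_k=g_k^*\xi_{k-1}$ and $\langle\xi_{k-1},g_ke^d\rangle=\langle\xi,X_k-X_{k-1}\rangle$. Hence
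\begin{equation}\label{eq:telescope}
\sum_{k=m+1}^nW_k(\xi_{k-1})=\langle\xi,X_n-X_m\rangle+h_n(\xi_n)-h_m(\xi_m)=\langle\xi,X_n-X_m\rangle+O(|\xi|)\,.
\end{equation}
The vector $\xi_{k-1}$ is $\cF_{k-1}$--measurable, while the function $W_k(\cdot)$ depends on the noise only through $r_k$. So Lemma~\ref{lem:step} yields
\[
\bE\big[\exp W_k(\xi_{k-1})\,\big|\,\cF_{k-1}\big]=\exp\big(\tfrac12a_k|\xi|^2+O(|\xi|^3)\big)\,.
\]
This places the left-hand side between two deterministic bounds. Applying them for $k=n,n-1,\ldots,m+1$ in turn, we get
\[
\bE\bigg[\exp\sum_{k=m+1}^nW_k(\xi_{k-1})\,\bigg|\,\cF_m\bigg]=\exp\bigg(\frac{|\xi|^2}2\sum_{k=m+1}^na_k+O\big((n-m)|\xi|^3\big)\bigg)\,.
\]
Together with \eqref{eq:telescope}, this is \eqref{eq:laplace}.
\end{proof}

\subsection{The diffusion constant}

The law of the disorder enters only through the next lemma.

\begin{lemma}\label{lem:sigma}
Under Assumption~\ref{ass:disorder}, the series in \eqref{eq:sigma} converges absolutely, the bounds \eqref{eq:bounds} hold, and for $\bbP$--almost every $\go$
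\begin{equation}\label{eq:birkhoff}
\lim_{n\to\infty}\frac1n\sum_{k=1}^na_k=\gs^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By independence, the $k$-th term of the series is $\bbE\langle e^d,T_1\cdots T_ke^d\rangle$. It is bounded by $\rho^k$, and the sum is $\bbE\langle e^d,u_0\rangle$. By Birkhoff's ergodic theorem, the limit in \eqref{eq:birkhoff} exists almost surely and equals $\bbE a_1$. The vector $g_1(e^d+u_1)$ has norm $|e^d+u_1|$ and $\bP$--mean $u_0$, so $d\,a_1=|e^d+u_1|^2-|u_0|^2$. Since $u_0$ and $u_1$ have the same law under $\bbP$,
\[
d\,\bbE a_1=\bbE|e^d+u_0|^2-\bbE|u_0|^2=1+2\,\bbE\langle e^d,u_0\rangle=d\,\gs^2\,.
\]

This also shows that $d\gs^2=\alpha^2-\beta^2$, where $\alpha$ and $\beta$ are the $L^2(\bbP)$ norms of $e^d+u_0$ and $u_0$. The operator $T_1$ has norm $\kappa\le\rho<1$, so \eqref{eq:u} and stationarity give $\beta\le\kappa\alpha$. The triangle inequality gives $\alpha-\beta\le1\le\alpha+\beta$, whence $(1+\kappa)^{-1}\le\alpha\le(1-\kappa)^{-1}$. Now \eqref{eq:bounds} follows from
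\[
(1-\kappa^2)\,\alpha^2\;\le\;\alpha^2-\beta^2\;\le\;\alpha+\beta\;\le\;(1+\kappa)\,\alpha\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We use two classical facts.
\begin{itemize}
\item[(i)] If random vectors $Z_N,Z$ in $\R^q$ satisfy $\bE\exp\langle\gl,Z_N\rangle\to\bE\exp\langle\gl,Z\rangle<\infty$ for every $\gl\in\R^q$, then $Z_N\to Z$ in law (\cite{Cur} and the Cram\'er--Wold device).
\item[(ii)] If continuous $\R^d$-valued processes $Z_N$ converge to a continuous process $Z$ in finite-dimensional distributions, and $\bE|Z_N(t)-Z_N(s)|^4\le K(t-s)^2$ for some $K$ and all $N,s,t$, then $Z_N\to Z$ in law in $C([0,\infty);\R^d)$ (Kolmogorov's tightness criterion, \cite[Ch.~XIII, \S1]{RY}).
\end{itemize}
Fix $\go$ for which \eqref{eq:birkhoff} holds, a condition that does not involve $R$, and then fix any $R$. The steps of the chain have length one, so $B_N$ is $\sqrt N$--Lipschitz and
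\begin{equation}\label{eq:round}
|B_N(0)|=N^{-1/2}\,,\qquad\big|B_N(t)-N^{-1/2}X_{\lfloor Nt\rfloor}\big|\le N^{-1/2}\,.
\end{equation}

\smallskip\noindent
{\it Finite-dimensional distributions.}
Take $0=t_0<t_1<\cdots<t_p$ and $\gl_1,\ldots,\gl_p\in\R^d$, and set $n_j:=\lfloor Nt_j\rfloor$. For large $N$ we can apply \eqref{eq:laplace} to the increment $X_{n_j}-X_{n_{j-1}}$ with $\xi=\gl_j/\sqrt N$, for $j=p,p-1,\ldots,1$ in turn. The errors are of order $N^{-1/2}$, so by \eqref{eq:birkhoff}
\[
\lim_{N\to\infty}\log\bE\bigg[\exp\sum_{j=1}^p\Big\langle\gl_j,\frac{X_{n_j}-X_{n_{j-1}}}{\sqrt N}\Big\rangle\bigg]=\frac{\gs^2}2\sum_{j=1}^p|\gl_j|^2(t_j-t_{j-1})\,.
\]
The right-hand side is the joint log-Laplace transform of the increments of $\gs B$. By (i) and \eqref{eq:round}, the finite-dimensional distributions of $B_N$ converge to those of $\gs B$.

\smallskip\noindent
{\it Tightness.}
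For $m<n$, take $\xi=\pm e^i/\sqrt{n-m}$ in \eqref{eq:laplace}. Since $a_k\le C$, we get
\[
\bE\cosh\frac{\langle e^i,X_n-X_m\rangle}{\sqrt{n-m}}\;\le\;\exp(3C)\,,\qquad i=1,\ldots,d\,.
\]
As $x^4\le24\cosh x$, there is a constant $C'$ such that $\|X_n-X_m\|_{L^4(\bP)}\le C'\sqrt{n-m}$ for all $m\le n$. Now let $s<t$. If $t-s\le1/N$, the Lipschitz bound gives $|B_N(t)-B_N(s)|\le\sqrt{t-s}$. Otherwise $\lfloor Nt\rfloor-\lfloor Ns\rfloor\le2N(t-s)$, and \eqref{eq:round} gives
\[
\|B_N(t)-B_N(s)\|_{L^4(\bP)}\le(\sqrt2\,C'+2)\sqrt{t-s}\,.
\]
Thus (ii) applies. The assertions on $\gs^2$ are contained in Lemma~\ref{lem:sigma}, and the theorem is proved.\qed

\begin{rem}
The last argument uses nothing about $\go$ beyond the existence of the limit in \eqref{eq:birkhoff}. The invariance principle therefore holds for every deterministic sequence $\go$ for which $a_1,a_2,\ldots$ has a Ces\`aro limit, with $\gs^2$ equal to that limit.
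\end{rem}

\end{document}
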